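# The analytic index of an amenable singular foliation with acyclic holonomy fibres is an isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulidakis and Skandalis identified the analytic index of a singular foliation with the map given by its adiabatic deformation. We prove that this map is an isomorphism when the foliation is amenable and its holonomy fibres are acyclic. We assume neither a decomposition into Lie groupoids nor any Hausdorff condition. The main step is a Higson–Kasparov–Tu vanishing theorem for non-Hausdorff étale groupoids.

## 1. Introduction

Let $(M,\mathcal F)$ be a singular foliation and $H$ its path holonomy groupoid [AS1]. Each source fibre $H_x$ is a manifold and each holonomy group $H_x^x$ is a Lie group [D]. All foliation C\*-algebras and crossed products are full.

Let $\tilde A=C^*(M\times\mathbb R,\mathcal{TF})$ be the algebra of the adiabatic foliation. Parentheses denote the subquotient attached to a locally closed saturated set. The main theorem of [AS2] states that the analytic index is
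$$\operatorname{ind}_a=[\mathrm{ev}_0]^{-1}\otimes[\mathrm{ev}_1],\qquad C_0(\mathcal F^*)\xleftarrow{\ \mathrm{ev}_0\ }\tilde A(M\times[0,1])\xrightarrow{\ \mathrm{ev}_1\ }C^*(M,\mathcal F).$$
For a locally closed saturated $Z\subset M$, the same formula defines
$$\operatorname{ind}_Z:K^*(\mathcal F^*|_Z)\to K_*\big(C^*(M,\mathcal F)(Z)\big).$$
We give conditions under which $\mathrm{ev}_1$ is also invertible in K-theory.

### Previous results

- Tu [T], extending Higson–Kasparov [HK], proved the Baum–Connes conjecture for Hausdorff groupoids with a continuous, locally proper function of negative type. It follows that $\operatorname{ind}_a$ is bijective for a regular foliation with contractible holonomy covers and amenable Hausdorff holonomy groupoid.
- Androulidakis–Skandalis [AS3] constructed an assembly map for *nicely decomposable* singular foliations. These are described near their strata by Lie groupoids linked by submersive morphisms. The map is bijective when those groupoids are Hausdorff and amenable and satisfy a condition on classifying spaces.
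- Mohsen [Mo] proved that the deformation map is bijective for dilation-invariant subquotients of C\*-algebras of simply connected nilpotent groups, also in families.
- Martínez [Ma] constructed an assembly map for non-Hausdorff étale groupoids and left its bijectivity open.

### New results

Our étale groupoids $G\rightrightarrows X$ are second countable, with $X$ locally compact Hausdorff. The space $G$ need not be Hausdorff, and "compact" means quasi-compact.

A function $\psi:G\to[0,\infty)$ is *of negative type* if $\psi|_X=0$, $\psi(g^{-1})=\psi(g)$, and $\sum c_ic_j\psi(g_i^{-1}g_j)\le0$ whenever the $g_i$ have a common target and the real numbers $c_i$ sum to $0$.

**Definition.** $G$ has *property* (BH) if it carries a locally bounded **Borel** function $\psi$ of negative type that is proper modulo isotropy. This means that for every compact $C\subset X$ and every $k$ there is a compact $K\subset G$ such that
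$$s(g),t(g)\in C,\quad \psi(g)<k\quad\Longrightarrow\quad (t(g),s(g))\in(t,s)(K).$$

Amenable groupoids have (BH), by Lemma 2.1.

Let $Z_d$ be the union of the $d$-dimensional leaves in $Z$. It is a foliated space. Let $G_d$ be the groupoid of germs of its holonomy pseudogroup (§4.2). Call $\mathcal F$ *amenable on $Z$* if the groups $H_x^x$, $x\in Z$, are amenable and the orbit relation of each $G_d$ is amenable for every quasi-invariant measure.

**Theorem A.** *Let $(M,\mathcal F)$ be any singular foliation and $Z\subset M$ a locally closed saturated set. Assume that:*

1. *each $G_d$ has property* (BH);
2. *each $H_x^x$, $x\in Z$, has the Haagerup property;*
3. *each $H_x$, $x\in Z$, has the integral homology of a point.*

*Then $\operatorname{ind}_Z$ is an isomorphism. Conditions 1 and 2 hold if $\mathcal F$ is amenable on $Z$. In particular, every amenable singular foliation with acyclic holonomy fibres satisfies*
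$$\operatorname{ind}_a:K^*(\mathcal F^*)\xrightarrow{\ \cong\ }K_*(C^*(M,\mathcal F)).$$

For such a foliation on a compact manifold, every $K_0$-class is therefore the index of an elliptic operator, and the index determines the symbol class. The strata need not be manifolds. To my knowledge the theorem is new even for regular foliations, because the holonomy groupoid may be non-Hausdorff.

Condition 3 cannot be dropped, as the one-leaf foliation of $S^2$ shows. Non-acyclic fibres, which [AS3] allows in the nicely decomposable case, are not treated here.

Theorem A rests on Theorem B of §2, which says that K-theory can be tested orbit by orbit. Theorem B also gives Tu's theorem, in the vanishing form of Meyer–Nest [MN], without the Hausdorff hypothesis.

**Corollary C.** *Let $G$ be an étale groupoid, not necessarily Hausdorff, with finite-dimensional unit space. Suppose $G$ has* (BH) *and its isotropy groups have the Haagerup property; for example, $G$ may be amenable. Let $D$ be a separable $G$-algebra such that $D_x$ is $KK^F$-equivalent to $0$ for all $x$ and all finite subgroups $F\subset G_x^x$. Then $K_*(D\rtimes G)=0$.*

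**Corollary D.** *Let $\mathcal F$ be the foliation of $\mathbb R^m$ defined by any connected Lie group of real upper triangular matrices. Then $\operatorname{ind}_a$ is an isomorphism, and $K_*(C^*(\mathbb R^m,\mathcal F))$ is finitely generated.*

Corollary D covers the coadjoint foliation of every nilpotent Lie algebra. The full triangular group is among the examples of [AS3].

We use the following result for groups, from [HK] and [MN, §§8–9].

**(HK)** *Let $\Gamma$ be a second countable locally compact group with the Haagerup property. If a separable $\Gamma$-algebra $D$ is $KK^F$-equivalent to $0$ for all compact subgroups $F$, then $K_*(D\rtimes\Gamma)=0$.*

The operator in §3.2 is the Bott–Dirac operator of [HK]. Generating an algebra from Bott maps at all base points follows Gong–Wu–Yu [GWY]. Section 3.1 combines a convexity argument from amenability theory [ADR] with the sequentially split maps of Barlak–Szabó [BS].

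## 2. Graded algebras

**Lemma 2.1.** *A topologically amenable étale groupoid has* (BH).

*Proof.* Amenability (see [K] for the non-Hausdorff definition) gives Borel functions $m_n\ge0$ vanishing outside compact sets $K_n$, with the following properties. Their restrictions $m_n^x$ to $G^x$ satisfy $\|m_n^x\|_1\le1$. Uniformly on compact sets, $\|m_n^x\|_1\to1$ and $\|g\,m_n^{s(g)}-m_n^{t(g)}\|_1\to0$.

The function $\psi_n(g)=\|g\,(m_n^{s(g)})^{1/2}-(m_n^{t(g)})^{1/2}\|_2^2$ is of negative type and is bounded by the last $\ell^1$-norm. After passing to a subsequence, $\psi=\sum\psi_n$ is locally bounded.

Fix a compact $C\subset X$. For all large $n$ we have $\psi_n(g)\ge1$ whenever $s(g),t(g)\in C$ and $g\notin K_nK_n^{-1}$. So $\psi(g)<k$ confines such $g$ to a finite union of the compact sets $K_nK_n^{-1}$. ∎

Bisections $\sigma,\tau$ of $G$ are open, and they act on $X$ as partial homeomorphisms.

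A *$G$-graded algebra* is a separable C\*-algebra $A$ with a nondegenerate homomorphism $C_0(X)\to M(A)$ and closed subspaces $A_\sigma$ with dense sum, such that
$$A_\sigma A_\tau\subset A_{\sigma\tau},\qquad A_\sigma^*=A_{\sigma^{-1}},\qquad A_\sigma\subset A_\tau\ \text{ if }\sigma\subset\tau,$$
$$A_\sigma=A_\sigma C_0(\operatorname{dom}\sigma),\qquad af=(f\circ\sigma^{-1})a\quad(a\in A_\sigma,\ f\in C_0(\operatorname{dom}\sigma)).$$
It is *full* if every family of linear maps from the $A_\sigma$ to the operators on a Hilbert space, compatible with products, adjoints and inclusions, extends to a representation of $A$.

Let $B$ be a $G$-algebra, that is, a $C_0(X)$-algebra with compatible isomorphisms $\beta_\sigma:B(\operatorname{dom}\sigma)\to B(\operatorname{ran}\sigma)$. Homomorphisms $\pi$ of $A$ and $\rho$ of $B$ into one C\*-algebra form a *covariant pair* if
$$\pi(af)\rho(b)=\pi(a)\rho(fb)\qquad(a\in A,\ f\in C_0(X),\ b\in B),$$
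$$\pi(a)\rho(b)=\rho(\beta_\sigma b)\pi(a)\qquad(a\in A_\sigma,\ b\in B(\operatorname{dom}\sigma)).\tag{2.1}$$

In the algebra generated by the universal covariant pair, the products $ab$ span a closed ideal, which we call $A\boxtimes B$. Every covariant pair induces a homomorphism on $A\boxtimes B$. Its nondegenerate representations correspond to covariant pairs of nondegenerate representations.

For an invariant ideal $J\subset B$, the sequence
$$0\to A\boxtimes J\to A\boxtimes B\to A\boxtimes(B/J)\to0$$
is exact. Indeed, a nondegenerate covariant pair for $J$ extends to one for $B$, which gives injectivity. A nondegenerate pair that kills $A\boxtimes J$ kills $J$, which gives exactness in the middle. The construction also preserves closures of increasing unions of ideals.

An *orbit algebra* is a separable $G$-algebra $B=\bigoplus_{y\in O}B_y$, where $O\subset X$ is one orbit and $f\in C_0(X)$ acts on $B_y$ by $f(y)$.

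**Theorem B.** *Suppose $G$ has* (BH) *and $X$ is finite-dimensional. Let $A$ be a full $G$-graded algebra. If $K_*(A\boxtimes B)=0$ for every orbit algebra $B$, then $K_*(A)=0$.*

We keep these hypotheses until the proof is complete in §3.4.

**Lemma 2.2.** *Let $P$ be a second countable locally compact Hausdorff $G$-space with anchor $q:P\to X$. Suppose $P$ is an increasing union of open sets $P_k$ with*
$$\sup_{p\in P_k}\#\,q(Gp\cap P_k)<\infty\quad\text{for each }k.$$
*Then $K_*(A\boxtimes B)=0$ for every separable $G\ltimes P$-algebra $B$.*

*Proof.* For a locally closed invariant $P'\subset P$, put $h(P')=K_*(A\boxtimes B(P'))$.

We first show that if $m:P'\to[0,1]$ is continuous and invariant and $h$ vanishes on every fibre, then $h(P')=0$. Since $h$ vanishes on the fibre over the midpoint of an interval, restriction to the two closed halves is injective on $h$. So a nonzero class stays nonzero on a nested sequence of intervals shrinking to a point. By continuity of K-theory it is nonzero on the fibre over that point, a contradiction. By induction, the same holds for maps to a cube.

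By continuity it suffices to prove $h(GP_k)=0$. For $p\in GP_k$ put $\Phi(p)=q(Gp\cap P_k)$. This finite set depends only on the orbit of $p$ and has bounded cardinality. If an open set meets $\Phi(p)$, then it meets $\Phi(p')$ for all $p'$ near $p$, as one sees by applying a bisection.

So $\#\Phi$ is lower semicontinuous. The sets $\Omega_j=\{\#\Phi=j\}$ are the successive differences of a finite chain of open invariant sets, and $\Phi$ is continuous on each $\Omega_j$.

Embed $X$ in a cube. On $\Omega_j$ consider the bounded continuous invariant map
$$m(p)=\Big(\sum_{y\in\Phi(p)}y^I\Big)_{|I|\le2j},$$
where $I$ runs over multi-indices. It determines $\Phi(p)$: test against the polynomial $z\mapsto\prod_{y\in\Phi(p)}|z-y|^2$. It therefore remains to treat a set $P_F=\{\Phi=F\}$.

Given $p\in P_F$, choose $\sigma$ with $\sigma p\in P_k$. Then $\sigma q(p')\in F$ for all nearby $p'\in P_F$. Thus $q$ is locally constant on $P_F$, with values in one orbit. Hence $B(P_F)$ is an orbit algebra, and $h(P_F)=0$. ∎

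## 3. Proof of Theorem B

Let $E=\ell^2_{\mathbb R}$, with basis $(e_i)$. Write affine isometries as $g=(u,b)$, where $gv=uv+b$. Give $\operatorname{Isom}(E)$ the topology of pointwise convergence. For a C\*-algebra $C$, put $C_\infty=\ell^\infty(\mathbb N,C)/c_0(\mathbb N,C)$.

### 3.1 Making $\psi$ continuous

A continuous function on $G$ cannot distinguish unseparated arrows. We therefore enlarge the unit space, without losing K-theory.

Let $\psi$ be as in (BH). Choose relatively compact open sets $V_k$ increasing to $X$. Let $K_k$ be the compact set that (BH) provides for $\overline{V_k}$ and $k$.

**Lemma 3.1.** *There are a second countable locally compact Hausdorff $G$-space $W$ with proper anchor $q$, and a continuous morphism $\alpha:G\ltimes W\to\operatorname{Isom}(E)$, such that:*

(a) *the canonical map $\iota:A\to A_W:=A\boxtimes C_0(W)$ is injective in K-theory;*

(b) *if $s(g),t(g)\in V_k$ and $|\alpha(g,w)0|^2<k$, then $(t(g),s(g))\in(t,s)(K_k)$.*

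*Proof.* Choose a countable inverse semigroup $\mathcal S$ of bisections covering $G$, each contained in a compact set. For $\sigma\in\mathcal S$, regard $\psi|_\sigma$ as a bounded Borel function $\psi_\sigma:\operatorname{dom}\sigma\to[0,M_\sigma]$. These functions satisfy:

- $\psi_\sigma=\psi_\tau$ on $\operatorname{dom}(\sigma\cap\tau)$;
- $\psi_\sigma=0$ on $\sigma\cap X$, and $\psi_{\sigma^{-1}}\circ\sigma=\psi_\sigma$;
- $\sum c_ic_j\,\psi_{\sigma_i\sigma_j^{-1}}\circ\sigma_j\le0$ on $\bigcap\operatorname{dom}\sigma_i$, for rational $c_i$ with sum $0$;
- $\psi_\sigma\ge k$ on the open set $\{x: x,\sigma x\in V_k,\ (\sigma x,x)\notin(t,s)(K_k)\}$.

This is a countable list of affine inequalities $\Lambda_j(\psi)\ge0$, each holding on an open subset of $X$.

Take finitely many of them, compact subsets $C_j$ of their open sets, and $\varepsilon>0$. We claim that some family of *continuous* functions $\psi'_\sigma:\operatorname{dom}\sigma\to[0,M_\sigma]$ satisfies $\Lambda_j(\psi')>-\varepsilon$ on each $C_j$.

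Otherwise, Hahn–Banach separation in $\bigoplus C(C_j,\mathbb R)$ gives positive measures $\mu_j$ of total mass $1$ with $\sum_j\int\Lambda_j(\psi')\,d\mu_j\le-\varepsilon$ for all such $\psi'$. But for any finite measure, $\psi_\sigma$ is an $L^1$-limit of continuous functions with the same bounds. So the inequality also holds for $\psi$, which is absurd.

We thus obtain continuous families $(\psi^n_\sigma)$ that satisfy each inequality with an error tending to $0$ locally uniformly.

Let $C_0(W)\subset C_0(X)_\infty$ be generated by $C_0(X)$ and the classes of the sequences
$$(f\cdot\psi_\sigma^n\circ\tau)_n,\qquad \sigma,\tau\in\mathcal S,\quad f\in C_c(\operatorname{dom}\sigma\tau).$$
This algebra is separable and contains $C_0(X)$ nondegenerately. The termwise action makes it a $G$-algebra.

The sequence $(\psi_\sigma^n)_n$ defines a continuous function on $q^{-1}(\operatorname{dom}\sigma)$, and these functions satisfy the listed relations exactly. They glue to a continuous function $\psi^W$ of negative type on $G\ltimes W$, with the listed lower bounds.

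The diagonal embedding of $A$ and the natural map on $C_0(W)$ form a covariant pair in $M(A)_\infty$. The induced map $A_W\to A_\infty$, composed with $\iota$, is the diagonal embedding. That embedding is injective in K-theory, which proves (a).

For $w\in W$, take the finitely supported real functions of sum zero on $(G\ltimes W)^w$, with
$$|\xi|^2=-\tfrac12\sum_{g,g'}\xi(g)\xi(g')\psi^W(g^{-1}g').$$
Let $E_w$ be the separated completion. As $g$ runs through a bisection, the vectors $\delta_g-\delta_{t(g)}$ form a local section. These sections have continuous inner products, so they define a countably generated continuous field over $W$.

An arrow $g$ acts by the isometry $\xi\mapsto g\xi+\delta_g-\delta_{t(g)}$, and $|\delta_g-\delta_{t(g)}|^2=\psi^W(g)$. Add a constant field $E$ with trivial action, and trivialize the sum by Kasparov's stabilization theorem. This gives $\alpha$ with $|\alpha(g,w)0|^2=\psi^W(g,w)$, and (b) follows. ∎

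### 3.2 The Bott–Dirac algebra

Let $\Sigma$ be the group generated by the image of $\alpha$. Write it as an increasing union of compact sets $\Sigma_n$ such that $\alpha$ maps every compact set into some $\Sigma_n$.

There are diagonal operators $1\le\lambda_n\le n^2$ on $E$, equal to $1$ on $e_1,\dots,e_n$ and to $n^2$ on almost all $e_i$, such that
$$\|u\lambda_nu^{-1}-\lambda_n\|\le1/n,\qquad|\lambda_nb-b|\le1/n\qquad\text{for }(u,b)\in\Sigma_n.\tag{3.1}$$
To see this, note that the coordinate projections form an approximate unit of $C(\Sigma_n)\otimes\mathcal K(E_{\mathbb C})$, and that $u$ is a multiplier of this algebra. By [Ar], the convex hull of any tail of that approximate unit contains elements $h$ with $[h,u]$ arbitrarily small. Take $\lambda_n=n^2-(n^2-1)h$ for a sufficiently late tail.

Let $\mathcal H$ be the tensor product of the symmetric and antisymmetric Fock spaces of $E_{\mathbb C}$, with annihilation operators $a(v)$ and $a'(v)$ respectively. Let $\gamma$ be the fermionic parity operator and $\mathcal K=\mathcal K(\mathcal H)$. For $v\in E$ and a bounded symmetric operator $\lambda$ on $E$, put
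$$c(v)=a'(v)+a'(v)^*,\qquad D_\lambda=\sum_i\big(a(\lambda e_i)a'(e_i)^*+a(\lambda e_i)^*a'(e_i)\big).$$
Both are odd and self-adjoint; $D_\lambda$ is a direct sum of bounded operators on the spaces of fixed particle number.

The commutation relations give $c(v)^2=|v|^2$ and $D_\lambda^2=\mathsf N(\lambda^2)$, where $\mathsf N$ denotes additive second quantization on both factors. Suppose $\lambda\ge1$. Then $\ker D_\lambda$ is the vacuum line, $|D_\lambda|\ge1$ on its orthogonal complement, and
$$\|D_{\lambda'}\xi\|\le\|\lambda'\|\,\|D_\lambda\xi\|\quad\text{for every bounded symmetric }\lambda'.\tag{3.2}$$

Let $\hat u$ be the unitary of $\mathcal H$ induced by an orthogonal operator $u$, and let $\omega(v)=\exp(a(v)^*-a(v))$. Then
$$\hat uD_\lambda\hat u^*=D_{u\lambda u^{-1}},\qquad\omega(v)D_\lambda\omega(v)^*=D_\lambda-c(\lambda v).$$
Define
$$T_{n,v}=n^{-1}D_{\lambda_n}-c(v),\qquad U_n^\nu(u,b)=\omega(\nu nb)\,\hat u\quad(0\le\nu\le1),\qquad U_n=U_n^1.$$
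Each $U_n^\nu$ is a unitary representation of $\operatorname{Isom}(E)$, jointly strongly continuous in $\nu$ and $g$.

Let $g=(u,b)\in\Sigma_n$ and $\lambda'=u\lambda_nu^{-1}$. Then
$$\operatorname{Ad}U_n^\nu(g)(T_{n,v})=n^{-1}D_{\lambda'}-c(uv+\nu\lambda'b),\qquad|\lambda'b-b|\le(1+|b|)/n.$$
Write $R(T)=(T+i)^{-1}$. The resolvent identity, (3.1) and (3.2) give, for all $r>0$,
$$\|R(T_{n,v})-R(T_{n,w})\|\le|v-w|,\tag{3.3}$$
$$\|\operatorname{Ad}U_n(g)R(T_{n,v})-R(T_{n,gv})\|\le(2+|b|+|gv|)/n,\tag{3.4}$$
$$\|\operatorname{Ad}U_n^\nu(g)R(T_{n,0}/r)-R(T_{n,0}/r)\|\le1/n+\nu(1+2|b|)/r.\tag{3.5}$$
By Stone–Weierstrass, for each fixed $f\in C_0(\mathbb R)$, the norm $\|f(T)-f(T')\|$ is uniformly small when $\|R(T)-R(T')\|$ is small.

The spectral projection of $T_{n,0}$ for $(-n,n)$ has finite rank. Moreover
$$R(T_{n,v})=R(T_{n,0})\big(1+c(v)R(T_{n,v})\big).\tag{3.6}$$
So for $f\in C_0(\mathbb R)$, the sequence $(f(T_{n,v}))_n$ defines an element $f(T_v)$ of $\mathcal K_\infty\subset\mathcal B(\mathcal H)_\infty$.

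Let $\mathcal A$ be the C\*-algebra generated by all $f(T_v)$ and $\gamma f(T_v)$, and let $\mathcal A^+=\mathcal A+\mathbb C1+\mathbb C\gamma$. By (3.3) and (3.4), these algebras are separable and $(\operatorname{Ad}U_n)_n$ defines a continuous action of $\Sigma$ on them. This action fixes $\gamma$ and sends $f(T_v)$ to $f(T_{gv})$.

**Lemma 3.2.** *The elements $k_v=(1+T_v^2)^{-1}$ generate a nondegenerate central subalgebra $C_0(\mathcal Z)$ of $\mathcal A$. We can write $k_v=(1+\rho_v^2)^{-1}$ with continuous functions $\rho_v:\mathcal Z\to[0,\infty)$, and*
$$\rho_{gv}(gz)=\rho_v(z),\qquad\rho_v(z)+\rho_w(z)\ge|v-w|.$$

*Proof.* Let $w\in\operatorname{span}(e_1,\dots,e_n)$, so that $\lambda_nw=w$. Put $T=T_{n,v}$. The finite-particle vectors form a core for $T^2$. On them,
$$Tc(w)+c(w)T=n^{-1}\big(a(w)+a(w)^*\big)-2\langle v,w\rangle,$$
$$[T^2,c(w)]=[T,\,Tc(w)+c(w)T]=n^{-2}\big(a'(w)^*-a'(w)\big).$$
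Hence $k_v$ commutes with $c(w)$ in $\mathcal B(\mathcal H)_\infty$. By density this holds for all $w\in E$.

For $\mu>|v-w|$, the resolvent $(T_w+i\mu)^{-1}$ is a Neumann series in $(T_v+i\mu)^{-1}$ and $c(v-w)$. So it commutes with $k_v$. Since $\gamma$ does too, $k_v$ is central.

Nondegeneracy follows from $f(T_v)\in\overline{k_v\mathcal A}$. Formula (3.6) holds with any base point, and gives $k_w\le(1+|v-w|)^2k_v$. So no $k_v$ vanishes anywhere on $\mathcal Z$, and $\rho_v$ is finite. Equivariance follows from $g\cdot k_v=k_{gv}$.

Suppose $\rho_v(z)<r$ and $\rho_w(z)<r'$. Choose even functions $f,f'$ supported in $[-r,r]$ and $[-r',r']$ such that $e=f(T_v)f'(T_w)$ is nonzero at $z$. Choose $\ell\in C_0(\mathbb R)$ with $\ell(x)=x$ on $[-r,r]$ and $|\ell|\le r$, and choose $\ell'$ similarly for $r'$. Since $T_{n,v}-T_{n,w}=c(w-v)$,
$$c(w-v)e=f(T_v)c(w-v)f'(T_w)=\ell(T_v)e-e\,\ell'(T_w).$$
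Taking norms gives $|v-w|\le r+r'$. ∎

### 3.3 Vanishing with coefficients in $\mathcal A$

Let $B=C_0(W)\otimes\mathcal A$ and $B^+=C_0(W)\otimes\mathcal A^+$, with $G$ acting through $\alpha$. Then $B$ is a $G\ltimes P$-algebra for $P=W\times\mathcal Z$. Put
$$P_k=q^{-1}(V_k)\times\{\rho_0<\sqrt k/2\}.$$

Suppose $p=(w,z)$ and $gp$ both lie in $P_k$, and put $v=\alpha(g,w)^{-1}0$. By Lemma 3.2,
$$|\alpha(g,w)0|=|v|\le\rho_0(z)+\rho_v(z)<\sqrt k.$$
So $(t(g),s(g))\in(t,s)(K_k)$ by Lemma 3.1(b). Finitely many bisections cover $K_k$, so Lemma 2.2 applies and gives
$$K_*(A\boxtimes B)=0.\tag{3.7}$$

### 3.4 Removing the coefficients

Let $U$ be one of the representations $U_n^\nu$. For a bisection $\sigma$, let $U_\sigma$ be the strongly continuous unitary function $w\mapsto U(\alpha(\sigma,w))$ on $q^{-1}(\operatorname{dom}\sigma)$. The formula
$$\Delta_U(a)=(\iota(a)\otimes1)\,U_\sigma\qquad(a\in A_\sigma)$$
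defines a multiplier of $A_W\otimes\mathcal K$, because $A_\sigma=A_\sigma C_0(\operatorname{dom}\sigma)$.

By (2.1) and the cocycle identity, these maps respect products, adjoints and inclusions. Since $A$ is full, they extend to a homomorphism $\Delta_U:A\to M(A_W\otimes\mathcal K)$. Write $\Delta_n^\nu=\Delta_{U_n^\nu}$. For $a\in A$ and $k\in\mathcal K$, the products $\Delta_n^\nu(a)k$ and $k\Delta_n^\nu(a)$ lie in $A_W\otimes\mathcal K$ and are norm continuous in $\nu$.

The maps $a\mapsto(\Delta_n^1(a))_n$ and $\phi\otimes(x_n)_n\mapsto(\phi\otimes x_n)_n$ form a covariant pair for $(A,B^+)$ in $M(A_W\otimes\mathcal K)_\infty$. It suffices to check (2.1) on elements $\phi\otimes x$, with $\phi\in C_c(q^{-1}\operatorname{dom}\sigma)$ and $x$ equal to $1$, $\gamma$ or $f(T_v)$. The first two cases are immediate.

In the third case, (3.4) shows that $\operatorname{Ad}U_n(\alpha(\sigma,w))f(T_{n,v})$ is asymptotic to $f(T_{n,\alpha(\sigma,w)v})$, uniformly for $w\in\operatorname{supp}\phi$. By (3.3), the functions $\sigma w\mapsto\phi(w)f(T_{n,\alpha(\sigma,w)v})$ are equicontinuous, so they represent the image of $\beta_\sigma(\phi\otimes f(T_v))$. This proves (2.1).

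We obtain a homomorphism $\Theta$ on $A\boxtimes B^+$, which maps $A\boxtimes B$ into $(A_W\otimes\mathcal K)_\infty$.

We now show that $\iota_*=0$. Tensoring all algebras and maps with matrices and with $C_0(\mathbb R)$ does not change the argument. So it suffices to treat a class in $K_1(A)$ represented by a unitary $1+y$ with $y\in A$.

Approximate $y$ within $1/20$ by a finite sum of elements of the spaces $A_\sigma C_c(\operatorname{dom}\sigma)$. By (2.1) and the definition of $\Delta_U$, there are $m\in\mathbb N$ and $\eta>0$ with the following property.

> If a projection $p$ is moved by at most $\eta$ by every element of $\Sigma_m$, then $\|[p,y]\|\le1/4$. Consequently $1+pyp$ is invertible, with inverse of norm at most $2$.

This holds for $p\in\mathcal A^+$, inside $M(A\boxtimes B^+)$. It also holds for $p\in\mathcal B(\mathcal H)$, with the action $\operatorname{Ad}U_n^\nu$ and with $\Delta_n^\nu(y)$ in place of $y$.

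Choose a continuous $\kappa:\mathbb R\to S^1$ with $\kappa(-x)=\overline{\kappa(x)}$, $\kappa(0)=-1$, and $\kappa(x)=1$ for $|x|\ge1$. Since $T_{n,0}$ is odd,
$$p_{n,r}=\tfrac12\big(1+\gamma\,\kappa(T_{n,0}/r)\big)\qquad\text{and}\qquad p_\infty=\tfrac12(1+\gamma)$$
are projections. Their difference is compact when $r<n$.

By (3.5), there is $r_0\ge1$ such that, for all large $n$, the projection $p_{n,r}$ is moved by at most $\eta$ by $\operatorname{Ad}U_n^\nu(\Sigma_m)$ all along the path
$$(\nu,r)\in\big([0,1]\times\{r_0\}\big)\cup\big(\{0\}\times[1/n,r_0]\big).$$
On this path define the invertible elements
$$z_n(\nu,r)=\big(1+p_\infty\Delta_n^\nu(y)p_\infty\big)\big(1+p_{n,r}\Delta_n^\nu(y)p_{n,r}\big)^{-1}.$$
The difference of the two bracketed expressions is a norm continuous path in $A_W\otimes\mathcal K$. The inverse is bounded and strictly continuous. So $z_n$ is a norm continuous path in $1+A_W\otimes\mathcal K$.

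At the endpoint $(0,1/n)$ we have $p_{n,1/n}=p_\infty-p_{\rm vac}$, where $p_{\rm vac}$ is the vacuum projection. Since $U_n^0$ fixes the vacuum and commutes with $\gamma$,
$$z_n(0,1/n)=1+\iota(y)\otimes p_{\rm vac}.$$
Hence $[z_n(1,r_0)]=\iota_*[1+y]$ for all large $n$.

On the other hand, $p=(p_{n,r_0})_n$ is a projection in $\mathcal A^+$ with $p-p_\infty\in\mathcal A$. So
$$z=(1+p_\infty yp_\infty)(1+pyp)^{-1}$$
is an invertible element of $1+A\boxtimes B$, and $\Theta(z)=(z_n(1,r_0))_n$.

By (3.7), $z$ is stably a finite product of exponentials. Applying $\Theta$ and lifting the exponents shows that $[z_n(1,r_0)]=0$ for large $n$. Thus $\iota_*[1+y]=0$. By Lemma 3.1(a), $K_*(A)=0$. This proves Theorem B. ∎

**Proof of Corollary C.** By its universal property, $A=D\rtimes G$ is a full graded algebra, where $A_\sigma$ consists of the $C_0$-sections over $\sigma$.

For an orbit algebra $B$, the algebra $A\boxtimes B$ is the crossed product of $\bigoplus_{y\in O}D_y\otimes_{\max}B_y$ by the discrete transitive groupoid $G|_O$. It is Morita equivalent to $(D_x\otimes_{\max}B_x)\rtimes G_x^x$ for any $x\in O$. The functor $-\otimes_{\max}B_x$ descends to $KK^F$, so (HK) shows that this algebra has zero K-theory. Apply Theorem B. ∎

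## 4. Proof of Theorem A

### 4.1 Facts about singular foliations

**(F1)** [AS1, §§4–5]. The C\*-algebra of an atlas is the enveloping algebra of a normed \*-algebra spanned by elements $Q_V(f)$. Here $V$ is an adapted bi-submersion and $f\in C_c^\infty(V;\Omega^{1/2})$. The relations are $Q_V(f)=Q_{V'}(p_!f)$ for submersive morphisms $p:V\to V'$. Product and adjoint come from composition and inversion. The norm is induced by $\max(\sup s_!|f|,\sup t_!|f|)$.

The nondegenerate representations are the integrated forms of the measurable unitary representations of the groupoid of the atlas. Cauchy–Schwarz applied to the integrated form gives
$$|\langle\pi(Q_Vf)\xi,\xi'\rangle|^2\le\langle\pi(s_!|f|)\xi,\xi\rangle\,\langle\pi(t_!|f|)\xi',\xi'\rangle.\tag{4.1}$$

**(F2)** [D, AZ]. For a leaf $L\ni x$, the restriction $H_L=(H_x\times H_x)/H_x^x$ is a transitive Lie groupoid with algebroid $\bigsqcup_{y\in L}\mathcal F_y$. For an adapted bi-submersion $U$, the quotient map $s^{-1}(L)\to H_L$ is a submersion. It is a local diffeomorphism where $U$ is minimal.

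**(F3)** [AS2, §3]. The deformations of bi-submersions to the normal cones of identity bisections form an atlas for $\mathcal{TF}$. Its groupoid is
$$\tilde H=\Big(\bigsqcup_x\mathcal F_x\Big)\times\{0\}\ \cup\ H\times\mathbb R^*.$$
In particular there is a morphism $\tilde H\to H$ that forgets the parameter and sends $\mathcal F_x$ to the unit at $x$.

The kernel of $\mathrm{ev}_1$ over $Z$ is $\tilde A(Z\times[0,1))$. Leaf dimension is lower semicontinuous, so this algebra has a finite composition series with subquotients $\tilde A(Z_d\times[0,1))$. Fix $d$ and put $Y=Z_d$. It suffices to prove
$$K_*\big(\tilde A(Y\times[0,1))\big)=0.\tag{4.2}$$
Replacing $M$ by an open saturated subset, we may assume that $Y$ is closed.

### 4.2 The transverse groupoid

By the local splitting theorem [AS1, §1.3], we can cover $Y$ by open sets $O_i$, $i\ge1$, on which $\mathcal F$ is a pull-back by a surjective submersion $\varphi_i:O_i\to T_i$ with connected $d$-dimensional fibres. Put
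$$O_0=M\setminus Y,\qquad X=\bigsqcup_{i\ge1}\varphi_i(O_i\cap Y).$$
Then $X$ is a closed subset of the manifold $\bigsqcup T_i$. The fibres over points of $X$, called plaques, are open subsets of leaves.

Let $U$ be an adapted bi-submersion and $u\in U$, with $s(u)\in O_j\cap Y$ and $t(u)\in O_i$. At points of $s^{-1}(Y)=t^{-1}(Y)$ near $u$, the differentials of the submersions $\varphi_js$ and $\varphi_it$ have the same kernel. This kernel is the tangent space to the leaf of $s^{-1}\mathcal F=t^{-1}\mathcal F$. Therefore
$$\varphi_it=\theta(u)\circ\varphi_js\quad\text{on }s^{-1}(Y)\text{ near }u$$
for a unique germ $\theta(u)$ of a homeomorphism of $X$.

By uniqueness, $\theta$ is invariant under morphisms of bi-submersions and is multiplicative. So it is a groupoid morphism on the pull-back of $H$ to $\bigsqcup(O_i\cap Y)$. It is continuous on each bi-submersion.

Let $G=G_d$ be its image. Flows tangent to the fibres of $\varphi_i$ join any two points of a plaque by an arrow with trivial germ. Hence $G$ is a second countable étale groupoid. Its orbits correspond to the leaves in $Y$, and its isotropy groups are the discrete quotients $\theta(H_x^x)$.

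If $\mathcal F$ is amenable on $Z$, then $G$ has amenable isotropy and an amenable orbit relation. So $G$ is measurewise amenable [ADR, §5.3], and hence topologically amenable [K, Theorem A]. Lemma 2.1 gives condition 1. Condition 2 holds because amenable groups have the Haagerup property.

### 4.3 The graded algebra

Pull the adiabatic atlas back to $N=\bigsqcup_{i\ge0}O_i\times(-\infty,1)$. The new atlas $\mathcal V$ consists of the open pieces $V^{ij}$ of bi-submersions $V$ on which the target lies over $O_i$ and the source lies over $O_j$. Put
$$N_0=\bigsqcup_i(O_i\cap Y)\times[0,1),\qquad A=C^*(\mathcal V)(N_0).$$
Let $\varphi:N_0\to X$ be the projection.

**Lemma 4.1.** *$K_*(\tilde A(Y\times[0,1)))$ embeds in $K_*(A)$.*

*Proof.* Choose a locally finite family of smooth real functions $\chi_i$ supported in $O_i$, with $\sum\chi_i^2=1$ and at most $\dim M+1$ of them nonzero at any point. Define \*-homomorphisms of convolution algebras by
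$$j(Q_Vf)=\sum_{i,k}Q_{V^{ik}}\big((\chi_i\circ t)\,f\,(\chi_k\circ s)\big),\qquad j'(Q_{V^{ik}}f)=Q_V(f)\otimes e_{ik}.$$
The map $j$ is continuous for the norms in (F1). The map $j'$ is bounded by (4.1) and Cauchy–Schwarz. They therefore induce homomorphisms
$$\tilde A(Y\times[0,1))\to A\to\tilde A(Y\times[0,1))\otimes\mathcal K.$$
The composite is $a\mapsto(\chi_ia\chi_k)_{i,k}$. It is conjugate to a corner embedding by the isometric column $(\chi_i)_i$, so it is bijective in K-theory. ∎

For $V$ adapted to $\mathcal V$, put $V_0=s^{-1}(N_0)$. By (4.1), the class of $Q_V(f)$ in $A$ depends only on $f|_{V_0}$, and $Q_V$ extends by continuity to $C_c(V_0;\Omega^{1/2})$.

Composing $\theta$ with $\tilde H\to H$ gives continuous maps $\theta:V_0\to G$. Let $A_\sigma$ be the closed span of the elements $Q_V(f)$ with $\operatorname{supp}f\subset\theta^{-1}(\sigma)$. Let $C_0(X)$ act through $\varphi^*:C_0(X)\to C_b(N_0)$.

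**Lemma 4.2.** *$A$ is a full $G$-graded algebra.*

*Proof.* The grading axioms follow from the multiplicativity of $\theta$ and from partitions of unity. Each $A_\sigma$ is a $C_b(N_0)$-bimodule.

Let $(\pi_\sigma)$ be a compatible family. Each $\pi_\sigma$ is contractive, since $\pi_\sigma(a)^*\pi_\sigma(a)=\pi_X(a^*a)$. We may assume that $\pi_X$ is nondegenerate. It then gives a representation of $C_b(N_0)$ for which every $\pi_\sigma$ is a bimodule map.

Given $f\in C_c(V_0;\Omega^{1/2})$, use a nonnegative partition of unity to write $f=\sum f_k$, a finite sum with $\operatorname{supp}f_k\subset\theta^{-1}(\sigma_k)$. Put
$$\Pi_V(f)=\sum_k\pi_{\sigma_k}(Q_Vf_k).$$
Common refinements show that this does not depend on the choices. The maps $\Pi_V$ respect the relations, product and adjoint in (F1), since each of these can be checked on the pieces $f_k$.

It remains to bound $\Pi_V$. For $\delta>0$ put $u_k=s_!|f_k|+\delta$ and $v_k=t_!|f_k|+\delta$. By (4.1), the element $v_k^{-1/2}Q_V(f_k)u_k^{-1/2}$ of $A_{\sigma_k}$ has norm at most $1$. Hence
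$$|\langle\Pi_V(f)\xi,\xi'\rangle|\le\sum_k\|u_k^{1/2}\xi\|\,\|v_k^{1/2}\xi'\|\le\Big\|\sum_k u_k\Big\|^{1/2}\Big\|\sum_k v_k\Big\|^{1/2}\|\xi\|\,\|\xi'\|.$$
Letting $\delta\to0$ gives $\|\Pi_V(f)\|^2\le\sup s_!|f|\cdot\sup t_!|f|$.

So $\Pi$ defines a representation of $C^*(\mathcal V)$. It factors through $A$ and extends every $\pi_\sigma$. ∎

### 4.4 The computation on one leaf

**Lemma 4.3.** *Under conditions 2 and 3, $K_*(A\boxtimes B)=0$ for every orbit algebra $B$.*

*Proof.* Write $B=\bigoplus_{y\in O}B_y$. Let $L$ be the leaf corresponding to $O$. Choose $x\in L$, lying in a plaque $y_0$, and put $\Gamma=H_x^x$. Let
$$\mathbb T=TH_x\times\{0\}\ \cup\ H_x\times H_x\times(0,1)$$
be the tangent groupoid of $H_x$ over $[0,1)$.

*Step 1: $A\boxtimes B$ is a Lie groupoid crossed product.* By (F2) and (F3), the restriction of $\tilde H$ to $L\times[0,1)$ is the adiabatic groupoid $\mathbb T/\Gamma$ of $H_L$. Let $\mathcal L$ be its pull-back to $N_L=\bigsqcup_{y\in O}\varphi^{-1}(y)$. This is a Hausdorff Lie groupoid with boundary. The morphism $\theta$ is locally constant on $\mathcal L$, and through it $\mathcal L$ acts on the bundle $\varphi^*B$.

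Deformation to the normal cone is functorial. So by (F2), the maps $s^{-1}(N_L)\to\mathcal L$ are submersions for all bi-submersions of $\mathcal V$, and deformations of minimal bi-submersions provide charts. Each bi-submersion maps locally to such a chart by a morphism.

Consequently, the groupoid representations in (F1) whose measure is carried by $N_L$ are exactly the measurable unitary representations of $\mathcal L$. Their integrated forms agree after integration along the fibres of these submersions.

Let $(\pi,\rho)$ be a covariant pair of nondegenerate representations. The Hilbert space is the direct sum of the essential subspaces of the $B_y$, and $C_0(X)$ acts on these by evaluation at $y$. So the measure of $\pi$ is carried by $N_L$.

Relation (2.1) for $\sigma=X$ shows that $\rho$ commutes with $C_0(N_0)$. For general $\sigma$, it is the covariance relation for $(\mathcal L,\varphi^*B)$. Conversely, every covariant representation of $(\mathcal L,\varphi^*B)$ gives such a pair.

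For $b\in B_y$, the operator $\pi(Q_Vf)\rho(b)$ is the integrated form of $f_y\otimes b$. Here $f_y\in C_c(\mathcal L;\Omega^{1/2})$ is obtained by restricting $f$ to $(\varphi s)^{-1}(y)$ and integrating along fibres. These elements span dense subspaces of the two algebras, and their norms are suprema over the same representations. Thus
$$A\boxtimes B\cong\varphi^*B\rtimes\mathcal L.$$

*Step 2: reduction to $\Gamma$.* The groupoid $\mathcal L$ is equivalent to $\mathbb T\rtimes\Gamma$. Trivialize the coefficient bundle at $h\in H_x$ by $\theta(h)$. It becomes the constant bundle $B_{y_0}$, on which $\mathbb T$ acts trivially and $\Gamma$ acts through $\theta$. By Renault's equivalence theorem [MW], $A\boxtimes B$ is Morita equivalent to
$$\big(C^*(\mathbb T)\otimes B_{y_0}\big)\rtimes\Gamma.\tag{4.3}$$

*Step 3: vanishing.* The algebra $C^*(\mathbb T)$ is an extension of $C_0(T^*H_x)$ by $C_0((0,1))\otimes\mathcal K(L^2H_x)$. Its boundary map is the ordinary index map $K^*(T^*H_x)\to K_*(\mathbb C)$.

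The manifold $T^*H_x$ is oriented, acyclic and even-dimensional. Poincaré duality and the Atiyah–Hirzebruch spectral sequence give $K^0(T^*H_x)=\mathbb Z$ and $K^1(T^*H_x)=0$. The Bott class of a coordinate ball has index $1$, so the index map is bijective.

Hence $K_*(C^*(\mathbb T))=0$. This algebra is separable and of type I, so it is $KK$-equivalent to $0$ by the universal coefficient theorem. The same then holds for $C^*(\mathbb T)\otimes B_{y_0}$.

The Lie group $\Gamma$ acts freely on the acyclic manifold $H_x$. By Smith's fixed point theorem it has no element of prime order, and so no nontrivial compact subgroup. By (HK), the algebra (4.3) has zero K-theory. ∎

Condition 1, Lemmas 4.2 and 4.3, and Theorem B give $K_*(A)=0$. Lemma 4.1 then gives (4.2). This proves Theorem A. ∎

## 5. Proof of Corollary D

Let $S$ be the group and $\mathfrak s$ its Lie algebra. The map $\exp:\mathfrak s\to S$ is a diffeomorphism, and the same holds for every connected subgroup of $S$.

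The action groupoid is a path holonomy atlas [AS1, §3]. Since $S$ is solvable, its orbit relation and the holonomy groups are amenable.

Fix $x$, and let $I_x$ be the ideal of functions vanishing at $x$. We work with germs at $x$. By (F2), $H_x=S/S'$, where $S'$ is a closed subgroup of the stabilizer of $x$ with Lie algebra $\mathfrak n_x=\mathfrak s\cap I_x\mathcal F$. We show that $S'$ is connected. Then $H_x$ is contractible and Theorem A applies.

Let $g=e^\xi\in S'$. Since $\xi$ has real eigenvalues and $gx=x$, we have $\xi x=0$. By the definition of $H$, there is a smooth $\mathfrak s$-valued function $\zeta$ near $x$ with $\zeta(x)=0$ and $gy=e^{\zeta(y)}y$.

For $0\le\nu\le1$, the map $h_\nu(y)=e^{\nu\zeta(y)}y$ fixes $x$. Its derivative there is $1+\nu(g-1)$, which is invertible. So $(h_\nu)$ is an isotopy of germs from the identity to $g$. Its generating vector fields $y\mapsto\zeta(h_\nu^{-1}y)y$ lie in $I_x\mathcal F$.

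Fix $k$, and let all these objects act on $k$-jets of functions at $x$. Then $g$ lies in the connected linear group whose Lie algebra $\mathfrak j$ is the image of $I_x\mathcal F$.

In splitting coordinates centred at $x$, the module $\mathcal F$ is generated by $\partial_1,\dots,\partial_d$ and by fields vanishing at $x$. So $\mathfrak j$ is spanned by nilpotent operators and by the operators $y_i\partial_i$, $i\le d$, which are diagonal with integer eigenvalues. Each of these spans an algebraic Lie algebra. By Chevalley's theorem, $\mathfrak j$ is therefore the Lie algebra of an algebraic group.

The field $\xi$ acts on jets with real eigenvalues. An exponential polynomial with real exponents that vanishes on $\mathbb Z$ is zero. So the Zariski closure of $e^{\mathbb Z\xi}$ contains $e^{\mathbb R\xi}$, and the $k$-jet of $\xi$ lies in $\mathfrak j$.

Let $(\mathcal O,\mathfrak m)$ be the local ring of rational functions regular at $x$. We have shown that $\xi\in\mathfrak m\mathfrak s+\mathfrak m^{k+1}\mathcal O^m$ for every $k$. Krull's intersection theorem gives $\xi\in\mathfrak m\mathfrak s$. So $\xi\in\mathfrak n_x$, and $S'$ is connected.

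The same use of Krull's theorem, after clearing denominators, shows that $\mathfrak n_x$ is the set of values $r(x)$ of polynomial maps $r:\mathbb R^m\to\mathfrak s$ with $r(y)y\equiv0$. Hence
$$\mathcal F^*=\{(x,\eta)\in\mathbb R^m\times\mathfrak s^*:\ \langle\eta,r(x)\rangle=0\text{ for all such }r\}$$
is a real algebraic set. Its one-point compactification is a finite polyhedron, so its compactly supported K-theory is finitely generated. ∎

## References

- [ADR] C. Anantharaman-Delaroche, J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, 2000.
- [AS1] I. Androulidakis, G. Skandalis, The holonomy groupoid of a singular foliation, *J. Reine Angew. Math.* 626 (2009).
- [AS2] I. Androulidakis, G. Skandalis, The analytic index of elliptic pseudodifferential operators on a singular foliation, arXiv:1004.3797.
- [AS3] I. Androulidakis, G. Skandalis, A Baum–Connes conjecture for singular foliations, *Ann. K-Theory* 4 (2019).
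- [AZ] I. Androulidakis, M. Zambon, Smoothness of holonomy covers for singular foliations and essential isotropy, *Math. Z.* 275 (2013).
- [Ar] W. Arveson, Notes on extensions of C\*-algebras, *Duke Math. J.* 44 (1977).
- [BS] S. Barlak, G. Szabó, Sequentially split \*-homomorphisms between C\*-algebras, *Internat. J. Math.* 27 (2016).
- [D] C. Debord, Longitudinal smoothness of the holonomy groupoid, *C. R. Math. Acad. Sci. Paris* 351 (2013).
- [GWY] S. Gong, J. Wu, G. Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert–Hadamard spaces, *Geom. Funct. Anal.* 31 (2021).
- [HK] N. Higson, G. Kasparov, E-theory and KK-theory for groups which act properly and isometrically on Hilbert space, *Invent. Math.* 144 (2001).
- [K] J. Kranz, Topological and measurewise amenability for locally compact groupoids, arXiv:2611.10010.
- [Ma] D. Martínez, A Baum–Connes assembly map for essential semigroup crossed products, arXiv:2606.24502.
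- [MN] R. Meyer, R. Nest, The Baum–Connes conjecture via localisation of categories, *Topology* 45 (2006).
- [Mo] O. Mohsen, On the index of maximally hypoelliptic differential operators, arXiv:2201.13049.
- [MW] P. Muhly, D. Williams, *Renault's equivalence theorem for groupoid crossed products*, NYJM Monographs 3, 2008.
- [T] J.-L. Tu, La conjecture de Baum–Connes pour les feuilletages moyennables, *K-Theory* 17 (1999).
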